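\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sep}{\operatorname{sep}}

\allowdisplaybreaks

\begin{document}

\title{Distality and Geometric Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a distal action of $\Zb^2$ by volume-preserving $C^1$ diffeomorphisms with positive geometric entropy. Thus a distal $C^1$ foliation can have positive geometric entropy, even when its leaves grow at most quadratically. This settles the general case of a problem studied by Bi\'s and Walczak. The derivatives can have any modulus of continuity weaker than all H\"older moduli, which is optimal. We also show that $C^1$ foliations with compact leaves have zero geometric entropy.
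\end{abstract}

\maketitle

\section{Introduction} \label{S-introduction}

Let $\Gamma$ be a group with a finite symmetric generating set, acting by homeomorphisms on a compact metric space $M$. Two points of $M$ are {\it $(n,\varepsilon)$-separated} if some element of word length at most $n$ maps them to points at distance at least $\varepsilon$. Denote by $\sep(n,\varepsilon)$ the largest cardinality of a set of pairwise $(n,\varepsilon)$-separated points. The {\it geometric entropy} of the action, introduced by Ghys, Langevin and Walczak \cite{GLW}, is
$$ h(\Gamma\curvearrowright M):=\sup_{\varepsilon>0}\limsup_{n\to\infty}\frac1n\log\sep(n,\varepsilon).$$
Its positivity does not depend on the generating set. The same definition applies to finitely generated pseudogroups. A foliation of a closed manifold also has a geometric entropy, which is positive exactly when that of its holonomy pseudogroup is positive \cite{GLW, Walczak}. For $\Gamma=\Zb$ with the standard generators one obtains twice the topological entropy.

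A pair of points is {\it proximal} if elements of $\Gamma$ bring the two points arbitrarily close together, and the action is {\it distal} if no pair of distinct points is proximal. A foliation is distal if its holonomy pseudogroup has this property \cite{BW, Hurder}. By a theorem of Parry \cite{Parry}, a distal homeomorphism has zero topological entropy. For sofic groups, distal actions cannot have positive sofic entropy \cite[Corollary 8.5]{KL}. Geometric entropy is much more sensitive, since it divides by the radius of a ball rather than by its cardinality.

The problem of whether Parry's theorem holds for geometric entropy was taken up by Bi\'s and Walczak \cite{BW}, who obtained a positive answer for foliated bundles satisfying certain growth conditions. The answer is also positive in codimension one, where positive entropy forces a resilient leaf. This is due to \cite{GLW} in class $C^2$ and to Hurder in class $C^1$; see \cite{Walczak}. In arbitrary codimension, Hurder's survey \cite[Section 1]{Hurder} states that a distal foliation has no leaves with exponential transverse expansion, a property which implies zero entropy. When the derivatives are H\"older continuous, one can rule out such expansion using the stable manifold theorem of Pesin theory. That theorem fails in class $C^1$, as shown by Pugh \cite{Pugh} and by Bonatti, Crovisier and Shinohara \cite{BCS}. Their examples do not decide the entropy problem, since by Parry's theorem a single diffeomorphism cannot be a counterexample. To our knowledge the problem has remained open for $C^1$ actions and foliations.

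We show that the answer is negative, and that it stays negative all the way up to H\"older regularity. By a {\it modulus} we mean a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. A map or a vector field is of class $C^{1,\omega}$ if its derivative has a multiple of $\omega$ as a modulus of continuity. We say that $\omega$ is {\it weaker than H\"older} if
\begin{equation} \label{E-weak}
\lim_{r\to0^+}\frac{\log\omega(r)}{\log r}=0,
\end{equation}
or equivalently, if $\omega(r)/r^a\to\infty$ as $r\to 0^+$ for every $a>0$.

\begin{theorem} \label{T-main}
For every modulus $\omega$ weaker than H\"older, there is a distal action of $\Zb^2$ on the torus $\Tb^9$ by volume-preserving $C^{1,\omega}$ diffeomorphisms which has positive geometric entropy.
\end{theorem}

Every single element of this action has zero topological entropy. The action extends to a distal action of $\Rb^2$, which makes it easy to transplant.

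\begin{corollary} \label{C-foliation}
Let $\omega$ be a modulus weaker than H\"older.
\begin{enumerate}
\item There is a distal $C^{1,\omega}$ foliation of $\Tb^{11}$ by surfaces of at most quadratic growth which has positive geometric entropy.
\item Every closed manifold of dimension at least $10$ carries a distal $C^{1,\omega}$ action of $\Zb^2$ with positive geometric entropy.
\end{enumerate}
\end{corollary}

In particular, the statement from \cite{Hurder} mentioned above requires more regularity than $C^1$.

Theorem~\ref{T-main} is sharp both in the growth of the group and in the regularity, by the following proposition. We claim no novelty for it. Its first case reduces to Parry's theorem, and its second case is the Pesin-theoretic argument mentioned above.

\begin{proposition} \label{P-sharp}
A distal action of a finitely generated group $\Gamma$ on a closed manifold has zero geometric entropy if $\Gamma$ is virtually cyclic, or if the action is of class $C^{1+a}$ for some $a>0$.
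\end{proposition}

Foliations all of whose leaves are compact form a classical family of distal foliations. They can be far from equicontinuous, as the volumes of the leaves may be unbounded \cite{Sullivan}. For this family $C^1$ regularity is enough.

\begin{theorem} \label{T-compact}
A $C^1$ foliation of a closed manifold with all leaves compact has zero geometric entropy.
\end{theorem}

The proof of Theorem~\ref{T-main} has two steps. We first build a flow with a first integral $p\ge0$. The flow is distal on $p^{-1}(0)$, but on a sequence of levels tending to $0$ its orbits make one independent binary choice per unit of time. The scale at which these choices are visible tends to $0$, so they leave no trace on $p^{-1}(0)$. We then make the flow periodic on every positive level by reversing it after a very long time, and use the second direction of $\Zb^2$ to magnify the choices to a fixed scale. Each choice is read at its own place in a ball of $\Zb^2$, and there is room for this because the ball has quadratically many elements.

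The first step draws on several known devices. These are the trace recursion for hierarchical potentials \cite{KLS}, nested periodic discs around an adding machine \cite{BF}, the use of such nested regions to destroy stable manifolds \cite{BCS}, the creation of entropy by small rapid oscillations \cite{DN}, and the anti-integrable construction of orbits \cite{AA}.

Section~\ref{S-cocycle} contains the linear algebra behind the construction, and Section~\ref{S-flow} builds the flow. Theorem~\ref{T-main} and Corollary~\ref{C-foliation} are established in Section~\ref{S-action}. Section~\ref{S-zero}, which is independent of the others, treats Proposition~\ref{P-sharp} and Theorem~\ref{T-compact}.

We write $\Tb=\Rb/\Zb$ and give tori their flat metrics and volumes. We identify $\Rb^2$ with $\Cb$, and regard the open disc of radius $1/2$ about $0$ as a subset of $\Tb^2$. We fix a smooth function $\chi:\Rb^2\to[0,1]$ with $\chi(x)=1$ for $|x|\le1/4$ and $\chi(x)=0$ for $|x|\ge1/3$, and set $\sigma=1/100$. In Sections~\ref{S-cocycle}--\ref{S-action}, $\omega$ is a fixed modulus weaker than H\"older.

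\section{Periodic Cocycles with Large Elliptic Monodromy} \label{S-cocycle}

The goal of this section is Lemma~\ref{L-potential}. It provides a rapidly converging sequence of periodic cocycles whose monodromies have order four but exponentially large norm.

By \eqref{E-weak}, for all $C,c>0$ we have
\begin{equation} \label{E-subexp}
\omega(e^{-C\tau})\ge e^{-c\tau}\quad\mbox{for all sufficiently large }\tau.
\end{equation}
By concavity, $\omega(r)\ge r$ for $0\le r\le1$. We begin by choosing a sequence of radii which has a large gap at sparse places.

\begin{lemma} \label{L-scales}
There are a nonincreasing sequence $(\rho_k)_{k\ge1}$ with $0<\rho_k\le\sigma^k$ and positive integers $k_1<k_2<\cdots$ such that
\begin{enumerate}
\item $\sum_k2^{-k}|\log\omega(\rho_k)|<\infty$,
\item for $k=k_i$ one has $\rho_k\ge\exp(-2^k)$ and $\rho_{k+1}\le\exp(-i2^k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
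Set $k_0=0$. Using \eqref{E-subexp}, choose $5\le k_1<k_2<\cdots$ so that the numbers $q_i=2^{k_i}$ satisfy
$$ q_i\ge(i-1)q_{i-1}\quad\mbox{and}\quad\omega(e^{-iq_i})\ge\exp(-2^{-i}q_i)$$
for all $i\ge1$. For $i\ge0$ and $k_i<k\le k_{i+1}$, set $\rho_k=\min(\sigma^k,e^{-iq_i})$. Since $\sigma^k\ge\exp(-2^k)$ for $k\ge5$, we get (2). For $k_i<k\le k_{i+1}$ we have
$$|\log\omega(\rho_k)|\le k\log100+2^{-i}q_i.$$
As $\sum_{k>k_i}2^{-k}q_i=1$, this gives (1).
\end{proof}

For $v\in\Rb$ set
$$S(v)=\begin{pmatrix}v&-1\\1&0\end{pmatrix}.$$

\begin{lemma} \label{L-potential}
There are functions $V_k:\Zb\to\Rb$ of period $2^k$ for $k\ge0$, with $V_0=0$, such that
\begin{enumerate}
\item $\sum_{k\ge1}\|V_k-V_{k-1}\|_\infty/\omega(\rho_k)<\infty$,
\item for every $k\ge1$, the matrix
$$A_k=S(V_k(2^k-1))\cdots S(V_k(1))S(V_k(0))$$
satisfies $A_k^2=-I$, and its upper right entry is $-a_k$ with $a_k\ge\exp(2^k)$.
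\end{enumerate}
\end{lemma}
\begin{proof}
Set $\ell_k=k+|\log\omega(\rho_k)|$. Then $\sum_k2^{-k}\ell_k<\infty$ by Lemma~\ref{L-scales}. Put $a_0=1$ and
$$a_k=\exp\Big(2^k\Big(1+\sum_{j>k}2^{-j}\ell_j\Big)\Big)$$
for $k\ge1$, so that $a_k/a_{k-1}^2=e^{-\ell_k}$ for $k\ge2$. Define
$$b_0=0,\qquad b_{k+1}=b_k+\frac2{a_{k+1}},\qquad c_k=b_k+\frac{a_{k+1}}{a_k^2}.$$
Let $V_k(n)=b_k$ if $2^k$ divides $n$, and let $V_k(n)=c_j$ if $n$ is an odd multiple of $2^j$ with $j<k$. Then
$$\|V_k-V_{k-1}\|_\infty=\max(a_k/a_{k-1}^2,\,2/a_k).$$
For large $k$ we have $\ell_k\le2^k$, and then this is at most $2e^{-\ell_k}=2e^{-k}\omega(\rho_k)$. Thus (1) holds.

Define $P_0=I$ and $P_{k+1}=P_kS(c_k)P_k$. Then $A_k=P_kS(b_k)$. We claim that
\begin{equation} \label{E-trace}
\tr(P_kS(v))=a_k(v-b_k)\quad\mbox{for all }v\in\Rb.
\end{equation}
This is clear for $k=0$. Suppose that it holds for $k$. Matrices $F,G\in{\rm SL}_2(\Rb)$ satisfy $\tr(FG)=\tr F\tr G-\tr(F^{-1}G)$. Take $F=P_kS(c_k)$ and $G=P_kS(v)$. Then $F^{-1}G=S(c_k)^{-1}S(v)$ has trace $2$, and hence
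$$\tr(P_{k+1}S(v))=a_k^2(c_k-b_k)(v-b_k)-2=a_{k+1}(v-b_{k+1}).$$
This proves \eqref{E-trace}. In particular $\tr A_k=0$, and so $A_k^2=-I$. The coefficient of $v$ in $\tr(P_kS(v))$ is the upper left entry of $P_k$, which therefore equals $a_k$. Thus the upper right entry of $P_kS(b_k)$ is $-a_k$.
\end{proof}

We pass to continuous time. Fix a smooth $1$-periodic function $\eta\ge0$ on $\Rb$ with support in $(0,1/2)+\Zb$ and $\int_0^1\eta=1$. Denote by $\Phi_k(t)$ the fundamental matrix, with $\Phi_k(0)=I$, of the linear equation
\begin{equation} \label{E-linear}
\dot x=\frac\pi2\,\eta\big(t-\tfrac12\big)\,(-x_2,x_1)-\eta(t)V_k(\lfloor t\rfloor)\,(0,x_1)
\end{equation}
on $\Rb^2$. For $n\in\Zb$, this equation performs a shear preserving $x_1$ during $[n,n+1/2]$, and a rotation by $\pi/2$ during $[n+1/2,n+1]$. The composition of the two is $S(V_k(n))$. Consequently
\begin{equation} \label{E-monodromy}
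\Phi_k(t+2^k)=\Phi_k(t)A_k.
\end{equation}
The $V_k$ are uniformly bounded by Lemma~\ref{L-potential}(1). So we may fix $B\ge2$ such that
\begin{equation} \label{E-B}
\|\Phi_k(t)\|,\ \|\Phi_k(t)^{-1}\|\le B^{|t|}\quad\mbox{for all }k\mbox{ and }t.
\end{equation}
By Lemma~\ref{L-scales}(2), there is an infinite set $\cK\subseteq\Nb$ such that for all $k\in\cK$, writing $q=2^k$, we have
\begin{equation} \label{E-gap}
\rho_k\ge e^{-q}\quad\mbox{and}\quad6B^{2q}\rho_{k+1}\le\rho_k.
\end{equation}

\section{A Flow with Entropy Accumulating on a Distal Set} \label{S-flow}

This section is devoted to the following proposition.

\begin{proposition} \label{P-flow}
There are a divergence-free $C^{1,\omega}$ vector field $X$ on $N=\Tb^5$, with flow $(\psi^\tau)_{\tau\in\Rb}$, and smooth functions $p:N\to[0,\infty)$ and $u:N\to\Rb$ with the following properties.
\begin{enumerate}
\item The function $p$ is invariant, and the flow is distal on $p^{-1}(0)$.
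\item For every $\varepsilon>0$ there are $0<\alpha<\varepsilon$ and a positive integer $q\le1/\alpha$ such that the following holds. For each $m\in\Nb$ there is a set $E\subseteq p^{-1}(\alpha)$ with $|E|=2^{qm}$ such that for any distinct $y,y'\in E$ there is some $1\le j\le m$ with
$$\alpha\le|u(\psi^\tau y)-u(\psi^\tau y')|\le\varepsilon\quad\mbox{for all }\tau\in[jq,jq+1/2].$$
\end{enumerate}
\end{proposition}

Write the points of $N$ as $(t,z,x)\in\Tb\times\Tb^2\times\Tb^2$. For $k\ge0$ and $t\in\Rb$ set
$$z_k(t)=\sum_{j=1}^k\sigma^j\exp\big(2\pi\sqrt{-1}\,t/2^j\big).$$
Suppose that $t-t'$ is an odd multiple of $2^{j-1}$ with $1\le j\le k$. Then the first $j-1$ terms of $z_k(t)$ and $z_k(t')$ agree, the $j$th terms differ by $2\sigma^j$, and the remaining terms contribute at most $\sigma^j$ to the difference. Thus
\begin{equation} \label{E-strands}
|z_k(t)-z_k(t')|\ge\sigma^k\quad\mbox{whenever }t-t'\in\Zb\setminus2^k\Zb.
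\end{equation}
It follows that for $k\ge1$ the map
$$(\Rb/2^k\Zb)\times\{\zeta\in\Cb:|\zeta|<\sigma^k/2\}\times\Tb^2\to N,\qquad(t,\zeta,x)\mapsto(t,z_k(t)+\zeta,x),$$
is a diffeomorphism onto an open set $U_k$. We call $(t,\zeta,x)$ the {\it coordinates of level $k$}. For $j>k$, the set $U_j$ lies in the part of $U_k$ where $|\zeta|<\sigma^k/50$, and there the $t$-coordinate of level $k$ is the reduction of that of level $j$. In particular, the compact sets
$$R_k=\{|\zeta|\le\sigma^k/4,\ |x|\le\rho_k/4\}\subseteq U_k$$
decrease with $k$.

For $k\in\cK$ and $q=2^k$, set
$$L_k=30\cdot2^q,\qquad\varepsilon_k=\frac{L_k}{a_k},\qquad\delta_k=\frac{\rho_k}{12L_kB^{2q}}.$$
We define smooth functions on $N$ by
\begin{align*}
H_0&=\tfrac\pi4\,\eta\big(t-\tfrac12\big)\chi(x)|x|^2,\\
F_k&=\chi(\zeta/\sigma^k)\det\big(\zeta,\,z_k'(t)-z_{k-1}'(t)\big),\\
H_k&=-\tfrac12\,\eta(t)\,(V_k-V_{k-1})(\lfloor t\rfloor)\,\chi(\zeta/\sigma^k)\,\chi(x/\rho_k)\,x_1^2,\\
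G_k&=\eta(t)\,1_{2^k\Zb}(\lfloor t\rfloor)\,\chi(10\zeta/\sigma^k-2)\,\chi(x/\rho_k)\,\varepsilon_k\delta_k^2\cos(x_1/\delta_k).
\end{align*}
Here $F_k$ and $H_k$ are defined for $k\ge1$, and $G_k$ for $k\in\cK$. These three are written in the coordinates of level $k$ and extended by zero outside $U_k$. They are smooth because $\eta$ vanishes near the integers.

For a function $f$ on $N$, put $\nabla_x^\perp f=-(\partial_{x_2}f)\partial_{x_1}+(\partial_{x_1}f)\partial_{x_2}$, and define $\nabla_z^\perp f$ in the same way. In the coordinates $(t,z,x)$ we set
\begin{equation} \label{E-X}
X=\partial_t+\sum_{k\ge1}\nabla_z^\perp F_k+\sum_{k\ge0}\nabla_x^\perp H_k+\sum_{k\in\cK}\nabla_x^\perp G_k.
\end{equation}

\begin{lemma} \label{L-regular}
The vector field $X$ is divergence-free and of class $C^{1,\omega}$.
\end{lemma}
\begin{proof}
Suppose that a smooth vector field $Y$ satisfies
\begin{equation} \label{E-size}
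\|D^jY\|_\infty\le C\varepsilon\delta^{1-j}\quad\mbox{for }j=0,1,2,
\end{equation}
where $0<\delta\le1$. Then the values of $DY$ at two points at distance $r$ differ by at most
$$2C\varepsilon\min(1,r/\delta)\le2C\varepsilon\,\omega(r)/\omega(\delta),$$
since $\omega$ is concave and nondecreasing.

The derivatives of $z_k$ of any fixed order are bounded uniformly in $k$, and those of $z_k-z_{k-1}$ of any fixed positive order are $O(2^{-k}\sigma^k)$. Moreover $\delta_k\le\rho_k\le\sigma^k$. Hence the fields $\nabla_z^\perp F_k$, $\nabla_x^\perp H_k$ and $\nabla_x^\perp G_k$ for $k\ge1$ satisfy \eqref{E-size}, with $C$ independent of $k$ and with $(\varepsilon,\delta)$ equal to
$$(2^{-k},\sigma^k),\qquad(\|V_k-V_{k-1}\|_\infty,\rho_k),\qquad(\varepsilon_k,\delta_k)$$
respectively. In each case $\varepsilon/\omega(\delta)$ is summable over $k$. In the first case this follows from \eqref{E-subexp}, and in the second from Lemma~\ref{L-potential}(1). In the third case, with $q=2^k$, we have $\varepsilon_k\le30(2/e)^q$, while \eqref{E-gap} gives $\delta_k\ge e^{-C'q}$ for a constant $C'$. So \eqref{E-subexp} applies again.

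Therefore \eqref{E-X} converges in $C^1$ to a field of class $C^{1,\omega}$. Each summand is divergence-free, and hence so is $X$.
\end{proof}

We record what $X$ looks like on $R_k$ for $k\in\cK$, in the coordinates of level $k$.
\begin{enumerate}
\item[(a)] The cutoffs in $F_j$ and $H_j$ for $j\le k$ equal $1$ and have zero derivative on $R_k$. The corresponding sums telescope. Together with $\partial_t$, these terms give $\dot t=1$, $\dot\zeta=0$ and the linear equation \eqref{E-linear}.
\item[(b)] The function $G_k$ is supported in $\{|\zeta|\ge\sigma^k/6\}$. By the same fact at level $j$, the functions $G_j$ with $j<k$ vanish on $U_k$.
\item[(c)] For $j>k$, the functions $F_j$, $H_j$ and $G_j$ are supported in $\{|\zeta|<\sigma^k/50\}$. The last two are also supported in $\{|x|<\rho_{k+1}\}$.
\end{enumerate}

The gap in \eqref{E-gap} leaves room for an invariant barrier between $R_{k+1}$ and the complement of $R_k$.

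\begin{lemma} \label{L-barrier}
For each $k\in\cK$ there is a smooth $p_k:N\to[0,1]$ with $Xp_k=0$ which equals $0$ on $R_{k+1}$, and equals $1$ both on $N\setminus R_k$ and on $R_k\cap\{\zeta=\sigma^k/5\}$.
\end{lemma}
\begin{proof}
Set $q=2^k$ and
$$Q(t,x)=|\Phi_k(t)^{-1}x|^2+|\Phi_k(t+q)^{-1}x|^2.$$
By \eqref{E-monodromy}, $Q$ is constant along the solutions of \eqref{E-linear}. It has period $q$ in $t$ because $A_k^2=-I$. Applying \eqref{E-B} for $t\in[-q,0]$, we get
$$B^{-2q}|x|^2\le Q(t,x)\le2B^{2q}|x|^2.$$
By \eqref{E-gap} we have $2B^{2q}\rho_{k+1}^2<B^{-2q}\rho_k^2/16$. So there is a smooth $\gamma:\Rb\to[0,1]$ such that $\gamma(Q(t,x))$ equals $1$ for $|x|\le\rho_{k+1}$ and equals $0$ for $|x|\ge\rho_k/4$. Define
$$p_k=1-\chi(4\zeta/\sigma^k)\,\gamma(Q(t,x))$$
on $R_k$, and $p_k=1$ elsewhere. This function is smooth and takes the required values.

It remains to check that $Xp_k=0$ on $R_k$. The terms in (a) preserve $\zeta$ and $Q$. The terms in (b) vanish on the support of $1-p_k$, where $|\zeta|\le\sigma^k/12$. For $j>k$, the field $\nabla_z^\perp F_j$ differentiates only the factor $\chi(4\zeta/\sigma^k)$, and the fields $\nabla_x^\perp H_j$ and $\nabla_x^\perp G_j$ differentiate only the factor $\gamma(Q)$. By (c), in each case that factor is constant near the support of the field.
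\end{proof}

Set $u=\chi(x)x_1$, so that $u=x_1$ on every $R_k$. The perturbation $G_k$ is small, but its effect over one period is multiplied by the large entry $a_k$ of the monodromy. This produces $2^q$ independent choices in each period.

\begin{lemma} \label{L-choices}
Let $k\in\cK$, $q=2^k$ and $m\in\Nb$. There is a set $E\subseteq R_k\cap\{\zeta=\sigma^k/5\}$ with $|E|=2^{qm}$ such that for any distinct $y,y'\in E$ there is some $1\le j\le m$ with
$$\delta_k\le|u(\psi^\tau y)-u(\psi^\tau y')|\le\rho_k\quad\mbox{for all }\tau\in[jq,jq+1/2].$$
\end{lemma}
\begin{proof}
We drop the index $k$ from $A_k$, $a_k$, $L_k$, $\delta_k$ and $\Phi_k$. Set $\varphi(x_1)=\varepsilon_k\delta\sin(x_1/\delta)$ and $e_2=(0,1)$. By (a)--(c), on $R_k\cap\{\zeta=\sigma^k/5\}$ the field $X$ is given by $\dot t=1$, $\dot\zeta=0$, and \eqref{E-linear} with the additional term
$$-\eta(t)1_{q\Zb}(\lfloor t\rfloor)\varphi(x_1)e_2.$$
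Consider this equation for $x$ on all of $\Rb^2$. Along a solution, $x_1$ is constant on each interval $[jq,jq+1/2]$. Write $\delta\theta_j$ for this constant, and set $x^{(j)}=x(jq)$. The shears fix $e_2$, so for $0\le t\le q$ we have
\begin{equation} \label{E-kick}
x(jq+t)=\Phi(t)\Big(x^{(j)}-\Big(\int_0^{\min(t,1/2)}\eta\Big)\varphi(\delta\theta_j)e_2\Big).
\end{equation}
In particular $x^{(j+1)}=A(x^{(j)}-\varphi(\delta\theta_j)e_2)$. Take first coordinates, and use $A^{-1}=-A$ and $a\varphi(\delta\theta_j)=L\delta\sin\theta_j$. This gives
\begin{equation} \label{E-first}
\delta\theta_{j+1}=(Ax^{(j)})_1+L\delta\sin\theta_j,\qquad\delta\theta_{j-1}=-(Ax^{(j)})_1,
\end{equation}
and therefore
\begin{equation} \label{E-standard}
\theta_{j-1}+\theta_{j+1}=L\sin\theta_j.
\end{equation}
The upper right entry of $A$ is nonzero, so $\theta_0$ and $\theta_1$ can be prescribed freely by the choice of $x(0)$. Hence every sequence $\theta_0,\dots,\theta_{m+1}$ satisfying \eqref{E-standard} for $1\le j\le m$ comes from a solution.

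Let $(n_1,\dots,n_m)\in\{1,\dots,2^q\}^m$. With the convention $\theta_0=\theta_{m+1}=0$, consider the map
$$(\theta_j)_{j=1}^m\mapsto\Big(2\pi n_j+\arcsin\frac{\theta_{j-1}+\theta_{j+1}}L\Big)_{j=1}^m.$$
It sends the cube $[-L/4,L/4]^m$ continuously into itself, as $2\pi2^q+\pi/6\le L/4$. By Brouwer's theorem it has a fixed point. This fixed point satisfies \eqref{E-standard} and $|\theta_j-2\pi n_j|\le\pi/6$ for $1\le j\le m$.

Let $x(t)$ be the corresponding solution. For $0\le j\le m$, solve the first equation in \eqref{E-first} for the second coordinate of $x^{(j)}$. Since $a\ge1$ and $\|A\|\le B^q$, we find
$$|x^{(j)}|\le L\delta\Big(\frac14+\frac{B^q}4+1+\frac14\Big)\le2B^qL\delta.$$
As $|\varphi|\le L\delta$, from \eqref{E-kick} we get
$$|x(t)|\le3B^{2q}L\delta=\rho_k/4\quad\mbox{for }0\le t\le(m+1)q.$$
For these $t$, the curve $(t,\sigma^k/5,x(t))$ thus stays in $R_k$ and is an integral curve of $X$.

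Let $E$ consist of the initial points of these curves, one for each $(n_1,\dots,n_m)$. If two such sequences differ at $j$, then on $[jq,jq+1/2]$ the values of $u$ along the two curves differ by at least $(2\pi-\pi/3)\delta$ and at most $\rho_k/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-flow}]
Set $p=\sum_{k\in\cK}\mu_kp_k$. Here the numbers $\mu_k>0$ are so small that the series converges in $C^\infty$ and
$$\alpha_k:=\sum_{j\in\cK,\,j\ge k}\mu_j\le\delta_k\quad\mbox{for all }k\in\cK.$$
Then $Xp=0$. On $R_k\cap\{\zeta=\sigma^k/5\}$ we have $p_j=0$ for $j<k$ and $p_j=1$ for $j\ge k$, and so $p=\alpha_k$ there. Since $\alpha_k\le\delta_k\le\rho_k\le\sigma^k$, assertion (2) follows from Lemma~\ref{L-choices} with $\alpha=\alpha_k$ and $q=2^k$ for a large $k\in\cK$.

The invariant set $p^{-1}(0)$ lies in every $R_k$, and in particular $x=0$ on it. Take two distinct points in this set. If their coordinates $t\in\Tb$ differ, they are not proximal, because $\dot t=1$. Otherwise their $z$-coordinates differ. Then for large $k$ their $t$-coordinates of level $k$ differ by a nonzero element of $\Zb/2^k\Zb$. This difference is constant along the flow. By \eqref{E-strands}, the two orbits remain at distance at least $\sigma^k/2$. This proves (1).
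\end{proof}

\section{A Distal Action with Positive Geometric Entropy} \label{S-action}

Here we deduce Theorem~\ref{T-main} and Corollary~\ref{C-foliation} from Proposition~\ref{P-flow}. Nothing else from the preceding sections is needed.

We first remove the topological entropy of the flow. On $N\times\Tb$, with coordinates $(y,r)$, consider the divergence-free vector field
$$\widetilde X=\cos(2\pi r)X+p(y)^4\partial_r.$$
Writing $\alpha=p(y)$, its flow is
\begin{equation} \label{E-reverse}
\widetilde\psi^\tau(y,r)=(\psi^\kappa y,\,r+\alpha^4\tau),\qquad\kappa=\int_0^\tau\cos\big(2\pi(r+\alpha^4\lambda)\big)\,d\lambda.
\end{equation}

\begin{lemma} \label{L-distal flow}
The flow $\widetilde\psi$ is distal.
\end{lemma}
\begin{proof}
The two points of a proximal pair have the same value $\alpha$ of the invariant function $p$. The difference of their $r$-coordinates is then constant, and hence zero. If $\alpha>0$, the flow has period $\alpha^{-4}$ on $p^{-1}(\alpha)\times\Tb$, so the points coincide. If $\alpha=0$, they coincide by Proposition~\ref{P-flow}(1).
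\end{proof}

Next we add the magnifying device. On $\Tb^2$, with coordinate $s=(s_1,s_2)$, define
$$w(s)=(s_1+\sqrt2s_2)\chi(s),\qquad\nu(s)=\chi(2s),$$
and the closed $1$-form
$$\xi=\xi_1\,ds_1+\xi_2\,ds_2=ds_1+\sqrt2\,ds_2-dw.$$
This form vanishes on the disc $\{|s|\le1/4\}$, which contains the support of $\nu$. On $\Tb^9=N\times\Tb\times\Tb^2\times\Tb$, with coordinates $(y,r,s,\theta)$, set
$$Y_i=\xi_i(s)\widetilde X+p(y)\,\partial_{s_i}+u(y)\,\partial_i\nu(s)\,\partial_\theta,\qquad i=1,2.$$
While $s$ crosses the disc, the flow $\widetilde\psi$ stands still and $\theta$ registers the current value of $u$.

The fields $Y_1$ and $Y_2$ are divergence-free and of class $C^{1,\omega}$. Since $\widetilde Xp=0$, we have
$$[Y_1,Y_2]=p\,(\partial_1\xi_2-\partial_2\xi_1)\widetilde X+(\widetilde Xu)(\xi_1\partial_2\nu-\xi_2\partial_1\nu)\,\partial_\theta=0.$$
Thus they generate a volume-preserving action $(T^v)_{v\in\Rb^2}$, where $T^v$ is the time-one map of $v_1Y_1+v_2Y_2$. Each $T^v$ is of class $C^{1,\omega}$. Indeed, this follows from Gronwall's inequality for the variational equation, together with $\omega(Cr)\le C\omega(r)$ for $C\ge1$.

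With $\alpha=p(y)$, the action has the form
\begin{equation} \label{E-action}
T^v(y,r,s,\theta)=\big(\widetilde\psi^\tau(y,r),\,s+\alpha v,\,\theta+c\big),\qquad\tau=\int_0^1\xi_{s+\lambda\alpha v}(v)\,d\lambda,
\end{equation}
where $c$ does not depend on $\theta$.

\begin{lemma} \label{L-distal action}
The action $(T^v)_{v\in\Rb^2}$ is distal.
\end{lemma}
\begin{proof}
As before, the two points of a proximal pair have the same value of $p$, and hence the same $s$-coordinate. For each $v$, the time $\tau$ in \eqref{E-action} is then the same for both points. By Lemma~\ref{L-distal flow} they have the same coordinates $(y,r)$. Now the difference of their $\theta$-coordinates is invariant, so it is zero.
\end{proof}

\begin{lemma} \label{L-entropy}
With respect to the standard generators, the action $(T^v)_{v\in\Zb^2}$ has geometric entropy at least $\frac13\log2$.
\end{lemma}
\begin{proof}
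Let $0<\varepsilon\le1/60$ satisfy $\varepsilon\|\nabla\nu\|_\infty\le1/2$, and take $\alpha$ and $q$ from Proposition~\ref{P-flow}(2). Set $D=\alpha^{-3}$ and $m=\lfloor D/q\rfloor$, and take the corresponding set $E$. For $y\in E$ put
$$\hat y=(y,0,0,u(y)/\alpha)\in\Tb^9.$$
We claim that these points are pairwise $(\lfloor3D\rfloor,1/4)$-separated.

On the level $\{p=\alpha\}$, the $\Tb$-valued function $\theta-u(y)\nu(s)/\alpha$ is invariant. Indeed, its derivative along $Y_i$ is $-\xi_i\nu\,\widetilde Xu/\alpha=0$. This function vanishes at $\hat y$. Suppose now that $v\in\Zb^2$ satisfies
\begin{equation} \label{E-disc}
\alpha v=n+s\quad\mbox{with }n\in\Zb^2\mbox{ and }|s|\le1/4.
\end{equation}
Then for the point $\hat y$ the time in \eqref{E-action} is
$$v_1+\sqrt2v_2-\frac{w(s)}\alpha=\frac{n_1+\sqrt2n_2}\alpha=:\tau_n,$$
which depends only on $n$. Set $\kappa(\tau)=\sin(2\pi\alpha^4\tau)/(2\pi\alpha^4)$. By \eqref{E-reverse}, the $\theta$-coordinate of $T^v\hat y$ is
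\begin{equation} \label{E-read}
u\big(\psi^{\kappa(\tau_n)}y\big)\,\nu(s)/\alpha\mod1.
\end{equation}

Let $y,y'\in E$ be distinct, and take $j$ as in Proposition~\ref{P-flow}(2). We first find $n$ with $\kappa(\tau_n)\in[jq,jq+1/2]$. Since $2D\le\alpha^{-4}/4$, we have $\kappa(2D)\ge4D/\pi\ge D+1$. So there is $\tau_*\in[0,2D]$ with $\kappa(\tau_*)=jq+1/4$.

The denominators of consecutive convergents of $\sqrt2$ have ratio at most $3$. Thus there is a reduced fraction $P/Q$ with $8/\alpha\le Q\le24/\alpha$ and $|\sqrt2-P/Q|<1/Q^2$. Modulo $1$, every real number is within $2/Q\le\alpha/4$ of $\sqrt2n_2$ for some integer $0\le n_2<Q$. Applying this to $\alpha\tau_*$, we obtain $n\in\Zb^2$ with
$$|\tau_n-\tau_*|\le\frac14,\qquad|n_2|\le\frac{24}\alpha,\qquad|n_1|\le2\alpha D+\frac{34}\alpha+1.$$
As $\kappa$ is $1$-Lipschitz, $\kappa(\tau_n)$ lies in $[jq,jq+1/2]$. Hence the number
$$\Delta=\big|u\big(\psi^{\kappa(\tau_n)}y\big)-u\big(\psi^{\kappa(\tau_n)}y'\big)\big|$$
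satisfies $\alpha\le\Delta\le\varepsilon$.

Let $v^0$ be a point of $\Zb^2$ nearest to $n/\alpha$. For $0\le l\le l_*:=\lceil1/(5\alpha)\rceil$, set $v^l=v^0+(l,0)$ and $s^l=\alpha v^l-n$. Then $|s^l|\le1/5+2\alpha\le1/4$, so \eqref{E-disc} holds for each $v^l$. We have $\nu(s^0)=1$ because $|s^0|\le\alpha$, and $\nu(s^{l_*})=0$ because $|s^{l_*}|\ge1/5-\alpha\ge1/6$. Thus the numbers $\Delta\nu(s^l)/\alpha$ start at a value at least $1$ and end at $0$. Consecutive ones differ by at most $\Delta\|\nabla\nu\|_\infty\le1/2$, so one of them lies in $[1/4,3/4]$. For that $l$, \eqref{E-read} shows that $T^{v^l}\hat y$ and $T^{v^l}\hat y'$ are at distance at least $1/4$. The word length of $v^l$ is at most
$$\frac{|n_1|+|n_2|+1}\alpha\le2D+\frac{60}{\alpha^2}\le3D.$$
This proves the claim.

Since $qm\ge D-1/\alpha$, we conclude that
$$\frac1{\lfloor3D\rfloor}\log\sep(\lfloor3D\rfloor,1/4)\ge\frac{1-\alpha^2}3\log2.$$
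When $\varepsilon\to0$, we have $\alpha\to0$ and $D\to\infty$. The lemma follows.
\end{proof}

Lemmas~\ref{L-distal action} and \ref{L-entropy} together prove Theorem~\ref{T-main}.

\begin{proof}[Proof of Corollary~\ref{C-foliation}]
(1). On $\Tb^2\times\Tb^9$, with coordinates $(v_1,v_2)$ on the first factor, consider the commuting fields $\partial_{v_i}+Y_i$. They span a foliation whose leaves cover $\Tb^2$, and hence have at most quadratic growth. Its holonomy pseudogroup on a fibre $\Tb^9$ is generated by $(T^v)_{v\in\Zb^2}$. So the foliation is distal and has positive geometric entropy.

(2). The torus $\Tb^9$ embeds in $\Rb^{10}$ as a hypersurface. Hence a manifold of dimension $d\ge10$ contains an open set diffeomorphic to $\Tb^9\times\Rb^{d-9}$. Take a smooth compactly supported function $f$ on $\Rb^{d-9}$ with $f(0)=1$, and extend the commuting fields $fY_1$ and $fY_2$ by zero. The manifold is then partitioned into compact invariant sets, namely the tori $\Tb^9\times\{b\}$ and the fixed points outside them. On $\Tb^9\times\{b\}$ the vector $v$ acts as $T^{f(b)v}$. Thus the action is distal by Lemma~\ref{L-distal action}. It has positive geometric entropy by Lemma~\ref{L-entropy}, applied to $\Tb^9\times\{0\}$.
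\end{proof}

\section{H\"older Derivatives and Compact Leaves} \label{S-zero}

In this last section we prove Proposition~\ref{P-sharp} and Theorem~\ref{T-compact}. Both rest on the familiar fact that positive geometric entropy yields a nonzero Lyapunov exponent (compare \cite{Hurder}). We prove this fact in a setting which covers both actions and foliations.

Let $W$ be a Riemannian manifold of dimension $d$. Consider finitely many pairs $(g_i,K_i)$, where $g_i$ is a $C^1$ diffeomorphism between open subsets of $W$ and $K_i$ is a nonempty compact subset of its domain. Assume that $(g_i^{-1},g_iK_i)$ is again one of these pairs for each $i$. A {\it chain} is a sequence of points $x_j$ and labels $i_j$ such that $x_j\in K_{i_j}$ and $x_{j+1}=g_{i_j}x_j$. Two points of $\bigcup_iK_i$ are $(n,\varepsilon)$-separated if they start two chains with the same labels and at most $n$ steps which end at distance at least $\varepsilon$. The entropy of this system is defined by the formula in Section~\ref{S-introduction}.

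For a group action on a closed manifold $W$, we take the generators and $K_i=W$, and recover the geometric entropy. For a foliation, we take a finite regular atlas whose charts extend to slightly larger charts. We let $W$ be the disjoint union of the transversals of the larger charts, the $g_i$ the extended transition maps, and the $K_i$ the closures of the domains of the original transition maps. The entropy of this system is at least that of the holonomy pseudogroup. So it is positive whenever the foliation has positive geometric entropy \cite{GLW, Walczak}.

Denote by $\Omega$ the compact space of two-sided infinite chains. The maps $Dg_{i_0}(x_0)$ form a continuous linear cocycle over the shift on $\Omega$.

\begin{lemma} \label{L-exponent}
If the entropy is positive, then this cocycle has a positive Lyapunov exponent for some ergodic shift-invariant probability measure on $\Omega$.
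\end{lemma}
\begin{proof}
Denote by $\Lambda_n$ the largest norm of the derivative along a chain with $n$ steps. This sequence is submultiplicative, so $\lambda=\lim_n\frac1n\log\Lambda_n$ exists.

Suppose that $\lambda\le0$. Given $\delta>0$, take $m$ with $\Lambda_m<e^{\delta m}$. By compactness there are $\varepsilon_0>0$ and $C\ge1$ with the following property. If two chains with the same labels start at a distance less than $\varepsilon_0$, then this distance is multiplied by at most $e^{\delta m}$ after $m$ steps, and by at most $C$ after fewer steps. By induction, for $\varepsilon<\varepsilon_0$, points at distance less than $\varepsilon e^{-\delta n}/C$ are not $(n,\varepsilon)$-separated. So $\sep(n,\varepsilon)=O(e^{d\delta n})$. Since $\delta$ is arbitrary, the entropy is zero, a contradiction.

Thus $\lambda>0$. Every finite chain extends to an element of $\Omega$ by going back and forth. For a continuous subadditive cocycle over a compact metric system, the growth rate of the maximum equals the supremum of the growth rates with respect to the ergodic measures \cite{Schreiber}. Applying this to the logarithm of the norm of the derivative gives the lemma.
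\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-sharp}]
Suppose first that $g$ generates a subgroup of finite index in $\Gamma$. There are a finite set $F\subseteq\Gamma$ and a constant $C$ such that the ball of radius $n$ lies in $F\{g^j:|j|\le Cn\}$ for all $n\ge1$. The elements of $F$ are uniformly continuous, so the geometric entropy is at most $2Ch_{\rm top}(g)$. This is zero by \cite{Parry}.

Suppose next that the action is of class $C^{1+a}$ and has positive geometric entropy. We use the following consequence of Ruelle's stable manifold theorem \cite[Theorem 5.1]{Ruelle}. Over an ergodic probability-preserving transformation, consider a measurable family of maps from a ball about $0$ in $\Rb^d$ to $\Rb^d$. Assume that they fix $0$, have uniformly bounded $C^{1+a}$ norms, and have derivatives at $0$ with uniformly bounded inverses. If the derivative cocycle at $0$ has a negative Lyapunov exponent, then along almost every orbit there is a nonzero point whose successive images tend to $0$.

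Take the measure from Lemma~\ref{L-exponent}. Apply Ruelle's theorem to the inverse shift and the maps $g_{i_{-1}}^{-1}$, written in measurably chosen normal coordinates at $x_0$ and $x_{-1}$. Their derivative cocycle has a negative exponent. We obtain a chain and a point $x\ne x_0$ which is proximal to $x_0$. So the action is not distal.
\end{proof}

For compact leaves, the exponent can be found at a fixed point, and there the $C^1$ invariant manifold theorem is available.

\begin{proof}[Proof of Theorem~\ref{T-compact}]
Assume that the geometric entropy is positive, and take the measure from Lemma~\ref{L-exponent}. Denote by $O(x)$ the set of points which can be reached from $x$ by a chain. A compact leaf meets each compact subset of $W$ in a finite set, so $O(x)$ is finite. For each open $U\subseteq W$, the set of chains in $\Omega$ with $O(x_0)\cap U\ne\emptyset$ is Borel and shift-invariant. Letting $U$ range over a countable base, we see by ergodicity that $O(x_0)$ is almost surely equal to one finite set $O$.

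For each $i$ and each $x\in O\cap K_i$, consider the endomorphism of $\bigoplus_{x'\in O}T_{x'}W$ which equals $Dg_i(x)$ on $T_xW$ and vanishes on the other summands. Since the Lyapunov exponent is positive, this finite family of matrices has joint spectral radius greater than $1$. By the theorem of Berger and Wang \cite{BeW}, any finite family with this property has a finite product with spectral radius greater than $1$. A product which is not nilpotent corresponds to a closed chain. Hence there is a holonomy map $g$ with a fixed point $x$ such that $Dg(x)$ has an eigenvalue of modulus greater than $1$.

The strong unstable manifold theorem for a fixed point of a $C^1$ local diffeomorphism \cite[Section 5]{HPS} gives a point $x'\ne x$ with $g^{-n}x'\to x$ as $n\to\infty$. These are infinitely many points of one leaf in a compact subset of $W$, which is impossible.
\end{proof}

\end{document}
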